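\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Hbar}{\overline{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\GL}{GL}

\title[Berkovich spaces and torus-like manifolds]{Berkovich spaces of smooth varieties only dominate torus-like manifolds}
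\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The skeleton of a totally degenerate abelian variety is a real torus. We show that this example is extremal among all smooth varieties over a discretely valued field, in every dimension and every residue characteristic. Let $M$ be a closed oriented manifold that is simply connected, or non-positively curved, or aspherical with linear fundamental group, or of dimension at most three. Then $M$ is dominated by the Berkovich space of a smooth variety if and only if it is dominated by a torus. For an arbitrary dominated manifold we prove that the cohomology ring embeds into that of the torus of the same dimension. The main tool is a Hodge theorem on dual complexes with infinite-dimensional and non-unitary coefficients.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

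Let $k$ be a field that is complete with respect to a non-trivial discrete valuation. All varieties are integral and quasi-projective. All manifolds are smooth, closed, connected, and oriented, and $\TT^n$ denotes $\R^n/\Z^n$. Following Carlson and Toledo \cite{CT}, we say that a topological space $Z$ \emph{dominates} an $n$-manifold $M$ if some continuous map $Z\rightarrow M$ induces a non-zero map $H^n(M,\Q)\rightarrow H^n(Z,\Q)$. Homotopy equivalences and retractions are examples. The dimension of $Z$ is arbitrary.

\subsection{The Archimedean case}

Smooth complex varieties dominate a great many manifolds. A projective manifold dominates itself, so there is no bound on Betti numbers in terms of the dimension, and hyperbolic surfaces and ball quotients all occur. There are some restrictions, which come from harmonic maps. For instance, a locally symmetric manifold of non-compact type that is dominated by a compact K\"ahler manifold must be locally Hermitian \cite{CT}.

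\subsection{The non-Archimedean case}

Ulirsch \cite{Ul} has identified the retraction of the Berkovich space of a toric variety onto its skeleton with the stack quotient by the affinoid torus $T^\circ$. Two families of examples come out of this picture. First, a finite simplicial complex $K$ defines a union of coordinate subspaces in a projective space, whose analytification retracts onto its quotient by $T^\circ$, and this quotient is $K$. So singular projective schemes realize every finite homotopy type. Second, dividing the analytification of $\G_m^n$ by a lattice, one finds that the $n$-th power of a Tate curve retracts onto $\TT^n$.

The Berkovich space $X^{an}$ of every variety $X$ retracts onto a finite complex \cite{HL}, and one would like to know which spaces arise in this way when $X$ is smooth. In general there is no torus action. Our main result says that, for large classes of manifolds, the quotients by $T^\circ$ in the second example nevertheless account for everything.

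\begin{theorem}\label{thm_main}
Let $M$ be an $n$-manifold with one of the following properties:
\begin{enumerate}[(a)]
\item $\pi_1(M)$ is finite;
\item $M$ is aspherical and $\pi_1(M)$ is linear over some field;
\item $M$ has a metric of non-positive sectional curvature;
\item $n\leq 3$.
\end{enumerate}
Then $M$ is dominated by $X^{an}$ for some smooth variety $X$ over $k$ if and only if $M$ is dominated by $\TT^n$.
\end{theorem}

We deduce Theorem \ref{thm_main} from two more general statements. The first needs no hypothesis on $M$. We write $\Hbar^\ast$ for reduced cohomology (see Section \ref{section_conventions}). Given a unitary representation $V$ of a group and a homomorphism $\chi$ from that group to $\R$, we write $V(\chi)=V\otimes e^\chi$.

\begin{theorem}\label{thm_obstructions}
Let $X$ be a smooth variety over $k$ and suppose that $X^{an}$ dominates the $n$-manifold $M$.
\begin{enumerate}[(i)]
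\item The graded algebra $H^\ast(M,\Q)$ embeds into $H^\ast(\TT^n,\Q)=\bigwedge^\ast\Q^n$. In particular $b_p(M)\leq\binom{n}{p}$.
\item We have $\Hbar^\ast(M,V)=0$ for every unitary representation $V$ of $\pi_1(M)$ without non-zero finite-dimensional subrepresentations.
\item We have $\Hbar^\ast\big(M,V(\chi)\big)=0$ for every unitary representation $V$ of $\pi_1(M)$ and every $\chi\neq 0$.
\item If $M$ is aspherical and $\pi_1(M)$ satisfies the strong Novikov conjecture, then $\pi_1(M)$ is amenable.
\end{enumerate}
\end{theorem}

If $\pi_1(M)$ is infinite, part (ii) applies to the regular representation. Then all $L^2$-Betti numbers of $M$ vanish, and hence so do its Euler characteristic and its signature.

The second statement does not involve manifolds at all.

\begin{theorem}\label{thm_tori}
Let $X$ be a smooth variety over $k$ and let $f\colon X^{an}\rightarrow Y$ be a continuous map to a simply connected CW-complex of finite type. For every $n\geq1$ the image of $H_n(X^{an},\Q)$ lies in the span of the classes $g_\ast[\TT^n]$, where $g$ runs through the continuous maps $\TT^n\rightarrow Y$. In particular, if $X^{an}$ is simply connected, then its rational homology is spanned by tori.
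\end{theorem}

The reason behind these results is Theorem \ref{thm_Hodge} below. On the dual complex of a projective semistable degeneration every cohomology class has a unique \emph{balanced} representative. This is a differential form with constant coefficients on each simplex, and products of balanced forms are balanced. So every relation in the cohomology ring holds pointwise.

\begin{example}
Suppose that such a dual complex dominates a surface of genus two. A symplectic basis pulls back to balanced $1$-forms with
\begin{equation*}
\alpha_1\wedge\beta_1=\alpha_2\wedge\beta_2=\Omega\neq0 \qquad\textrm{and}\qquad \alpha_1\wedge\alpha_2=\alpha_1\wedge\beta_2=0 \ .
\end{equation*}
On a triangle where $\Omega$ does not vanish, $\alpha_1$ is non-zero and both $\alpha_2$ and $\beta_2$ are multiples of $\alpha_1$. Then $\Omega$ vanishes there after all. A hyperbolic manifold of higher dimension may be a homology sphere, and this is why we need infinite-dimensional coefficients. Non-unitary coefficients are needed in order to exclude solvmanifolds of exponential growth.
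\end{example}

\subsection{Applications}

\subsubsection{Aspherical skeletons}
In cases (b) and (c) we can also say exactly which homotopy types occur.

\begin{corollary}\label{cor_flat}
A manifold as in Theorem \ref{thm_main} (b) or (c) is homotopy equivalent to $X^{an}$ for some smooth variety $X$ over $k$ if and only if it is homotopy equivalent to a flat manifold. In that case $X$ can be chosen to be projective.
\end{corollary}

\subsubsection{Simply connected manifolds}
Here the answer can be given in terms of rational homotopy theory.

\begin{corollary}\label{cor_simplyconnected}
A simply connected $n$-manifold $M$ is dominated by the Berkovich space of a smooth variety over $k$ if and only if $M$ is formal and $H^\ast(M,\Q)$ embeds into $\bigwedge^\ast\Q^n$. For $n=4$ this happens if and only if $b_2^+(M)\leq3$ and $b_2^-(M)\leq 3$.
\end{corollary}

\subsubsection{Realizability}
Let $X$ be a smooth closed subvariety of a split torus. If the tropicalization map $X^{an}\rightarrow\Trop(X)$ has a continuous section, then $X^{an}$ dominates every manifold that is dominated by $\Trop(X)$. Such a section exists when the tropical multiplicity is one at every point \cite{GRW}. So Theorem \ref{thm_obstructions} gives obstructions to realizing a polyhedral complex in this way that depend only on its homotopy type.

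\subsection{Earlier work and remaining cases}

Koll\'ar \cite{Ko} has shown that every finite simplicial complex is the dual complex of a simple normal crossing variety. The closest predecessor of our results is a theorem of Cartwright \cite{Ca1}: the dual complex of a strictly semistable degeneration of surfaces is not homeomorphic to a closed surface of negative Euler characteristic. The idea of extracting global topology from the Hodge index theorem on the strata is taken from his work (also see \cite{Ca2}). For dual complexes of Calabi-Yau pairs and degenerations there are further restrictions, which come from the minimal model program \cite{KX}.

With constant coefficients, the additive part of Theorem \ref{thm_Hodge} is a version of the weight-monodromy isomorphism in extremal weights, which for complex degenerations is due to Saito \cite{Sa} and to Guill\'en and Navarro Aznar \cite{GN}. Our proof is a local-to-global computation in the style of Garland \cite{Ga}, and its non-unitary part is modeled on generic vanishing \cite{GL}.

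Bounding Betti numbers by evaluating harmonic forms at a point is an idea from Kotschick's work on geometrically formal manifolds \cite{Kot}. The conclusion of Theorem \ref{thm_obstructions} (i) is also known for quasiregularly elliptic manifolds, with real coefficients, by results of Prywes \cite{Pr} and of Heikkil\"a and Pankka \cite{HP}. Manin and Prywes \cite{MP} use it to rule out non-abelian nilpotent fundamental groups, as we do in Lemma \ref{lemma_polycyclic}. In degree one, the conclusion of Theorem \ref{thm_obstructions} (ii) is Shalom's property $H_{FD}$ \cite{Sh}.

We do not know whether Theorem \ref{thm_main} holds for all manifolds. By Theorem \ref{thm_obstructions} (iv) and Lemma \ref{lemma_polycyclic}, the fundamental group of an aspherical counterexample would either violate the strong Novikov conjecture or be amenable without being virtually polycyclic. We do not treat non-discrete valuations.

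\subsection{Conventions and prerequisites}\label{section_conventions}

Let $K$ be a finite connected complex and let $E$ be a representation of $\pi_1(K)$ by bounded operators on a complex Hilbert space. We view $E$-valued cochains and forms as equivariant cochains and forms on the universal cover. Each cochain group $C^p(K,E)$ is a finite sum of copies of $E$. The \emph{reduced cohomology} $\Hbar^p(K,E)$ is the space of cocycles modulo the closure of the coboundaries. Pullbacks, and cup products with respect to bounded equivariant bilinear maps, are continuous on cochains and therefore descend to reduced cohomology.

On an $n$-manifold $M$ the pairing
\begin{equation}\label{eq_PD}
\Hbar^p(M,E)\times\Hbar^{n-p}(M,E^\ast)\longrightarrow H^n(M,\C)=\C
\end{equation}
is non-degenerate. Indeed, a cocycle outside the closure of the coboundaries is detected by a bounded functional that vanishes on the coboundaries. Such a functional is a $p$-cycle with values in $E^\ast$, and Poincar\'e duality turns it into a class of degree $n-p$.

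We use the simplicial de Rham theorem in its multiplicative form \cite[Chapter 2]{Du}: up to coboundaries, integration over simplices takes wedge products of closed piecewise smooth forms to cup products. The homotopy involved is linear and is defined simplex by simplex, so the same holds with local coefficients.

\section{Hodge theory on dual complexes}

In this section we replace $X^{an}$ by the dual complex of a semistable degeneration and construct canonical representatives for the cohomology classes of such a complex.

\subsection{Semistable complexes}

Let $\calX$ be an integral, projective, and strictly semistable scheme of relative dimension $d$ over a complete discrete valuation ring. Its dual complex $\Delta$ has one $p$-simplex $\sigma$ for every irreducible component $Y_\sigma$ of an intersection of $p+1$ components of the special fiber. The stratum $Y_\sigma$ is smooth and projective of dimension $d-p$. Every simplex has distinct vertices, although different simplices may have the same vertices. We call $\Delta$ a \emph{semistable complex}.

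A finite connected covering of $\Delta$ defines a finite \'etale cover of the special fiber, and this cover lifts to $\calX$. So such a covering is again a semistable complex.

\begin{proposition}\label{prop_reduction}
For every smooth variety $X$ over $k$ there are a semistable complex $\Delta$ and a continuous map $\Delta\rightarrow X^{an}$ that is injective on rational cohomology.
\end{proposition}

\begin{proof}
We use three known results.
\begin{itemize}
\item By de Jong \cite[Theorem 6.5]{dJ} and generic flatness, there are a scheme $\calX$ as above over the valuation ring of a finite extension of $k$, with generic fiber $X'$, as well as dense open subsets $U\subseteq X$ and $U'\subseteq X'$ and a finite flat surjection $U'\rightarrow U$ over $k$.
\item By Berkovich \cite[Sections 5 and 8]{Be}, the space $(X')^{an}$ is homotopy equivalent to the dual complex $\Delta$ of $\calX$.
\item By Hrushovski and Loeser \cite[Section 10.3, Chapters 12 and 14]{HL}, the inclusion of a dense open subset into a smooth variety induces a homotopy equivalence of Berkovich spaces. These spaces are locally contractible, so their singular and sheaf cohomology agree.
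\end{itemize}
It remains to see that $\phi\colon (U')^{an}\rightarrow U^{an}$ is injective on rational cohomology. For a point $y$ let $e_y$ be the rank of its local ring over the local ring of $\phi(y)$. The preimage of a small neighborhood of a point $x$ is a disjoint union of neighborhoods of the points $y\in\phi^{-1}(x)$, and these are finite flat of degree $e_y$ over it. So the formula $s\mapsto\big(x\mapsto\sum_{\phi(y)=x}e_ys(y)\big)$ defines a morphism of sheaves $\phi_\ast\Q\rightarrow\Q$. Its composition with $\Q\rightarrow\phi_\ast\Q$ is multiplication by $\deg\phi$. Since $\phi_\ast$ is exact, the claim follows.
\end{proof}

\subsection{Balanced forms}

Fix a semistable complex $\Delta$ and an ample line bundle $L$ on $\calX$. For a simplex $\sigma$ let $N_\sigma$ be the space of rational divisor classes on $Y_\sigma$ modulo numerical equivalence, and let $w_\sigma>0$ be the degree of $Y_\sigma$ with respect to $L$. We write $\rho\succ\sigma$ if $\sigma$ is a facet of $\rho$, and we denote the remaining vertex of $\rho$ by $v_{\rho/\sigma}$.

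A \emph{neighbor} $a$ of $\sigma$ is either a vertex of $\sigma$ or a simplex $\rho\succ\sigma$. To a neighbor we attach a vertex $v_a$ and a class $D_a\in N_\sigma$ as follows.
\begin{itemize}
\item If $a$ is a vertex, then $v_a=a$ and $D_a$ is the class of $\mathcal{O}_\calX(Y_a)\vert_{Y_\sigma}$.
\item If $a=\rho$, then $v_a=v_{\rho/\sigma}$ and $D_a=[Y_\rho]$.
\end{itemize}
The special fiber is a reduced principal divisor, so
\begin{equation}\label{eq_principal}
\sum_aD_a=0\qquad\textrm{in }N_\sigma \ .
\end{equation}

Let $T_\sigma$ be the tangent space of $\sigma$. It is spanned by differences of vertices and hence has a rational structure. A \emph{constant $p$-form} $\omega$ with values in a local system $E$ is a family of elements $\omega_\sigma\in\bigwedge^pT_\sigma^\ast\otimes E_\sigma$ that is compatible with restriction to faces. The formula
\begin{equation*}
c(v_0,\ldots,v_p)=\omega(v_1-v_0,\ldots,v_p-v_0)
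\end{equation*}
defines a bijection between constant $p$-forms $\omega$ and $p$-cocycles $c$. On a single simplex this is the exactness of the Koszul complex, and the general case follows by gluing. Integrating $\omega$ over $p$-simplices gives the cocycle $c/p!$.

Choose a vertex $v_0$ of $\sigma$. For a neighbor $a$ let $\iota_a\omega$ be the restriction to $T_\sigma$ of the contraction of $\omega$ with $v_a-v_0$. The contraction is computed on $\sigma$ if $a$ is a vertex, and on $\rho$ if $a=\rho$. Set
\begin{equation*}
\gamma_\sigma(\omega)=\sum_aD_a\otimes\iota_a\omega\ \in\ N_\sigma\otimes\textstyle\bigwedge^{p-1}T_\sigma^\ast\otimes E_\sigma \ .
\end{equation*}
By \eqref{eq_principal} this does not depend on $v_0$.

\begin{definition}
A constant form $\omega$ is \emph{balanced} if $\gamma_\sigma(\omega)=0$ for all simplices $\sigma$.
\end{definition}

For an arbitrary $p$-cochain $c$ and an oriented $(p-1)$-simplex $\tau$ we also set
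\begin{equation*}
G_\tau(c)=\sum_{\sigma\succ\tau}D_\sigma\otimes c(v_{\sigma/\tau},\tau)\ \in\ N_\tau\otimes E_\tau \ ,
\end{equation*}
where $(v_{\sigma/\tau},\tau)$ stands for $\sigma$ with the indicated orientation.

\begin{lemma}\label{lemma_balanced}
\begin{enumerate}[(i)]
\item The wedge product of balanced forms with values in $E$ and $E'$ is a balanced form with values in $E\otimes E'$.
\item Let $p\geq 1$. A constant $p$-form with cocycle $c$ is balanced if and only if $G_\tau(c)=0$ for all $(p-1)$-simplices $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Contraction is a derivation, so
\begin{equation*}
\gamma_\sigma(\omega\wedge\omega')=\gamma_\sigma(\omega)\wedge\omega'_\sigma+(-1)^p\omega_\sigma\wedge\gamma_\sigma(\omega') \ .
\end{equation*}
This proves (i).

For (ii) let $\tau$ have dimension $p-1$. Then $\omega_\tau=0$, so the vertices of $\tau$ do not contribute to $\gamma_\tau(\omega)$. Evaluating $\gamma_\tau(\omega)$ on the standard generator of $\bigwedge^{p-1}T_\tau$ gives $-G_\tau(c)$. So the condition is necessary.

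For a general simplex $\sigma$ the space $\bigwedge^{p-1}T_\sigma$ is spanned by the lines $\bigwedge^{p-1}T_\tau$ of its $(p-1)$-faces. It is therefore enough to show that the restriction of $\gamma_\sigma(\omega)$ to $T_\tau$ is the image of $\gamma_\tau(\omega)$ under $N_\tau\rightarrow N_\sigma$. Take $v_0$ in $\tau$. A neighbor $a$ of $\sigma$ with $v_a\notin\tau$ determines a simplex $\rho\succ\tau$, spanned by $\tau$ and $v_a$, and $\iota_a\omega$ restricts to $\iota_\rho\omega$. For a given $\rho$, the sum of the corresponding classes $D_a$ is the restriction of $[Y_\rho]\in N_\tau$ to $Y_\sigma$. Indeed, if $\rho$ is a face of $\sigma$, then both are the class attached to the vertex $v_{\rho/\tau}$ of $\sigma$. Otherwise both are the sum of the components of the transversal intersection $Y_\rho\cap Y_\sigma$.
\end{proof}

\subsection{Divided differences}

Let $h$ be an affine function on an $m$-simplex $\sigma$, with values $h_0,\ldots,h_m$ at the vertices. For a polynomial $P(x)$ let $\Phi_\sigma(P)$ be the divided difference of the function $P(x)e^x$ at the nodes $h_0,\ldots,h_m$, which need not be distinct. We recall two standard identities. If $m\geq1$ and $v$ is a vertex of $\sigma$, then
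\begin{equation}\label{eq_remove}
\Phi_\sigma\big((x-h(v))P\big)=\Phi_{\sigma\setminus v}(P) \ .
\end{equation}
Moreover, the Hermite-Genocchi formula gives
\begin{equation}\label{eq_HG}
m_\sigma:=\Phi_\sigma(1)=\int_\sigma e^h\,dx>0 \ ,
\end{equation}
where $dx$ is the Lebesgue measure of total mass $1/m!$.

\begin{lemma}\label{lemma_Lorentz}
Let $m\geq1$ and let $P$ be a polynomial of degree at most one in a real variable, with coefficients in a Hilbert space. If $\Phi_\sigma(P)=0$, then $\Phi_\sigma(\vert P\vert^2)\leq0$, with equality only for $P=0$.
\end{lemma}

\begin{proof}
Let $g_m(s)$ be the divided difference of $x\mapsto e^{sx}$ at $h_0,\ldots,h_m$. We claim that $g_m>0$ and $(\log g_m)''<0$ on $(0,\infty)$ for $m\geq1$.

We have $g_0=e^{h_0s}$. For $m\geq 1$ we have $g_m(0)=0$ and, as in \eqref{eq_remove}, $g_m'-h_mg_m=g_{m-1}$. So $u=e^{-h_ms}g_m$ is equal to $\int_0^s\varphi$, where $\varphi=e^{-h_ms}g_{m-1}$ is positive and log-concave by induction. We have to show that $\varphi'u<\varphi^2$. This is clear where $\varphi'\leq0$. If $\lambda=\varphi'(s)/\varphi(s)>0$, then $\varphi(t)\leq\varphi(s)e^{\lambda(t-s)}$ by log-concavity, so $u(s)<\varphi(s)/\lambda$. This proves the claim.

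Since $g_m^{(j)}(1)=\Phi_\sigma(x^j)$, we obtain $\Phi_\sigma(1)\Phi_\sigma(x^2)<\Phi_\sigma(x)^2$. With $x_0=\Phi_\sigma(x)/\Phi_\sigma(1)$ this reads $\Phi_\sigma\big((x-x_0)^2\big)<0$. Finally, $\Phi_\sigma(P)=0$ means that $P=(x-x_0)y$ for some vector $y$, and then $\Phi_\sigma(\vert P\vert^2)=\vert y\vert^2\,\Phi_\sigma\big((x-x_0)^2\big)$.
\end{proof}

\subsection{The Hodge theorem}

\begin{theorem}\label{thm_Hodge}
Let $\Delta$ be a semistable complex and let $V$ be a unitary representation of $\pi_1(\Delta)$.
\begin{enumerate}[(i)]
\item Every class in $\Hbar^p(\Delta,V)$ is represented by a unique balanced form.
\item Let $\chi\in H^1(\Delta,\R)$ be represented by the balanced form $\alpha$, and let $h$ be a primitive of $2\alpha$ on the universal cover. Then every class in $\Hbar^p\big(\Delta,V(\chi)\big)$ is represented by a closed form $e^h\omega$, where $\omega$ is a balanced form with values in $V(-\chi)$ and $\alpha\wedge\omega=0$.
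\end{enumerate}
\end{theorem}

The balancing conditions are linear equations with rational coefficients, so part (i) also holds with coefficients in $\Q$ or $\R$. Together with Lemma \ref{lemma_balanced} (i) it says that the rational balanced forms make up a graded algebra $\calB^\ast$ and that integration is an isomorphism of algebras
\begin{equation}\label{eq_algebra}
\calB^\ast\xrightarrow{\ \sim\ }H^\ast(\Delta,\Q) \ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_Hodge}]
The case $p=0$ is clear, because $V(\chi)$ has no invariant vectors when $\chi\neq0$. So assume $1\leq p\leq d$. For a $p$-cochain $c$ we have
\begin{equation}\label{eq_degree}
G_\tau(c)\cdot L^{d-p}=\sum_{\sigma\succ\tau}w_\sigma\, c(v_{\sigma/\tau},\tau) \ .
\end{equation}
For $V$-valued cochains the right hand side is the adjoint of the coboundary with respect to the inner product $\sum_\sigma w_\sigma\langle\cdot,\cdot\rangle$, up to a positive factor. So the cocycle of a balanced form is orthogonal to all coboundaries. This proves uniqueness in (i).

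We prove existence in (i) and (ii) by one argument. It is applied first with $\chi=0$ and $h=0$. This gives (i), and with it the form $\alpha$ that is needed for (ii). In both cases $h$ is affine on simplices and satisfies $h(gx)=h(x)+2\chi(g)$. Since $dh$ is balanced, we have for every simplex $\sigma$ of the universal cover
\begin{equation}\label{eq_pluriharmonic}
\sum_ah(v_a)D_a=0\qquad\textrm{in }N_\sigma \ .
\end{equation}
In the sums over simplices of $\Delta$ below, each term is evaluated on a lift to the universal cover. The result does not depend on the lift.

\emph{Step 1: the harmonic representative.}
Endow $C^p\big(\Delta,V(\chi)\big)$ with the norm
\begin{equation*}
\Vert b\Vert^2=\sum_\sigma \frac{w_\sigma}{m_\sigma}\,\vert b(\sigma)\vert^2 \ .
\end{equation*}
A reduced class is represented by a cocycle $b$ that is orthogonal to the coboundaries. Put $c(\sigma)=b(\sigma)/m_\sigma$. This is a cochain with values in $V(-\chi)$. By \eqref{eq_degree} the orthogonality says that
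\begin{equation}\label{eq_primitive}
G_\tau(c)\cdot L^{d-p}=0\qquad\textrm{for all $(p-1)$-simplices }\tau \ .
\end{equation}
For a $(p+1)$-simplex $\rho=(v_0,\ldots,v_{p+1})$ write $h_j=h(v_j)$ and $y_j=(-1)^jc(\rho\setminus v_j)$, and set
\begin{equation*}
P_\rho(x)=\sum_j(x-h_j)\,y_j \ .
\end{equation*}
By \eqref{eq_remove} the cocycle condition for $b$ reads
\begin{equation}\label{eq_closed}
\Phi_\rho(P_\rho)=\sum_jm_{\rho\setminus v_j}\,y_j=0 \ .
\end{equation}

We claim that all $G_\tau(c)$ and all $P_\rho$ vanish. If $p=d$, there are no simplices $\rho$, each $Y_\tau$ is a curve, and the claim follows from \eqref{eq_primitive}. In Steps 2 and 3 we assume $p<d$.

\emph{Step 2: a Bochner formula.}
For a $(p-1)$-simplex $\tau$ consider the self-intersection of $G_\tau(c)$, that is
\begin{equation*}
Q_\tau=\sum_{\sigma,\sigma'\succ\tau}\big\langle c(v_{\sigma/\tau},\tau),c(v_{\sigma'/\tau},\tau)\big\rangle\ D_\sigma\cdot D_{\sigma'}\cdot L^{d-p-1} \ .
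\end{equation*}
We are going to show that
\begin{equation}\label{eq_Bochner}
\sum_{\dim\tau=p-1}m_\tau Q_\tau=-\sum_{\dim\rho=p+1}w_\rho\,\Phi_\rho\big(\vert P_\rho\vert^2\big) \ .
\end{equation}

If $\sigma\neq\sigma'$, then $D_\sigma\cdot D_{\sigma'}\cdot L^{d-p-1}$ is the sum of the $w_\rho$ over all $\rho$ that have both $\sigma$ and $\sigma'$ as facets. For such a $\rho$ write $\sigma=\rho\setminus v_i$ and $\sigma'=\rho\setminus v_j$. The inner product in $Q_\tau$ is then $-\langle y_i,y_j\rangle$, and $m_\tau=\Phi_\rho\big((x-h_i)(x-h_j)\big)$ by \eqref{eq_remove}. So the terms with $\sigma\neq\sigma'$ contribute
\begin{equation}\label{eq_offdiagonal}
-\sum_\rho w_\rho\sum_{i\neq j}\Phi_\rho\big((x-h_i)(x-h_j)\big)\langle y_i,y_j\rangle
\end{equation}
to the left hand side of \eqref{eq_Bochner}.

For a vertex $v$ of $\sigma$, the normal bundle of $Y_\sigma$ in $Y_{\sigma\setminus v}$ has class $D_v\in N_\sigma$. So the terms with $\sigma=\sigma'$ contribute
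\begin{equation*}
\sum_\sigma\vert c(\sigma)\vert^2\Big(\sum_{v\in\sigma}m_{\sigma\setminus v}D_v\Big)\cdot L^{d-p-1} \ .
\end{equation*}
Now $m_{\sigma\setminus v}=\Phi_\sigma\big(x-h(v)\big)$ is an affine function of $h(v)$. By \eqref{eq_principal} and \eqref{eq_pluriharmonic}, followed by \eqref{eq_remove}, we get
\begin{equation*}
\sum_{v\in\sigma}m_{\sigma\setminus v}D_v=-\sum_{\rho\succ\sigma}\Phi_\sigma\big(x-h(v_{\rho/\sigma})\big)D_\rho=-\sum_{\rho\succ\sigma}\Phi_\rho\big((x-h(v_{\rho/\sigma}))^2\big)D_\rho \ .
\end{equation*}
Hence these terms contribute $-\sum_\rho w_\rho\sum_j\Phi_\rho\big((x-h_j)^2\big)\vert y_j\vert^2$. Adding \eqref{eq_offdiagonal} gives \eqref{eq_Bochner}.

\emph{Step 3: comparison of signs.}
The Hodge index theorem on $Y_\tau$, which holds in every characteristic, says that a real class $D$ with $D\cdot L^{d-p}=0$ satisfies $D^2\cdot L^{d-p-1}\leq0$, with equality only if $D$ is numerically trivial. By \eqref{eq_primitive} we may apply it to the real and imaginary parts of the coefficients of $G_\tau(c)$ in an orthonormal basis of $V$. We find that $Q_\tau\leq0$, with equality only if $G_\tau(c)=0$.

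So the left hand side of \eqref{eq_Bochner} is a sum of non-positive terms. By \eqref{eq_closed} and Lemma \ref{lemma_Lorentz} the right hand side is a sum of non-negative terms. Thus all terms vanish, and the claim of Step 1 follows.

\emph{Step 4: conclusion.}
The equation $P_\rho=0$ says that $\sum_jy_j=0$ and $\sum_jh_jy_j=0$. By the first of these, $c$ is a cocycle, so it comes from a constant form $\omega$. This form is balanced by Lemma \ref{lemma_balanced} (ii). The cocycle of $dh\wedge\omega$ takes the value $-\sum_j(h_j-h_0)y_j=0$ on $\rho$, so $dh\wedge\omega=0$. Therefore $e^h\omega$ is closed. By \eqref{eq_HG} its integral over a $p$-simplex $\sigma$ is $m_\sigma c(\sigma)=b(\sigma)$.
\end{proof}

\section{Topology of dominated manifolds}\label{section_topology}

This section contains the proof of Theorem \ref{thm_obstructions}. Let $M$ be an $n$-manifold that is dominated by the Berkovich space of a smooth variety, and let $\mu\in H^n(M,\Q)$ be its orientation class. By Proposition \ref{prop_reduction} there are a semistable complex $\Delta$ and a map $f\colon\Delta\rightarrow M$ with $f^\ast\mu\neq0$.

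We only use the existence of such a map. If $M'\rightarrow M$ is a finite connected covering, then a component of $\Delta\times_MM'$ is a semistable complex that dominates $M'$. So \emph{all results of this section also apply to the finite coverings of $M$}.

\subsection{Cohomology}

Let $\Omega\in\calB^n$ be the balanced representative of $f^\ast\mu$, and fix an $n$-simplex $\sigma$ with $\Omega_\sigma\neq0$.

\begin{proof}[Proof of Theorem \ref{thm_obstructions} (i)--(iii)]
For (i), compose $f^\ast$ with the inverse of \eqref{eq_algebra} and with restriction to $\sigma$. This gives a homomorphism of graded algebras $H^\ast(M,\Q)\rightarrow\bigwedge^\ast\Q^n$ that does not vanish on $\mu$. By Poincar\'e duality every non-zero homogeneous class divides $\mu$, so the homomorphism is injective.

For (ii), suppose that $a\in\Hbar^p(M,V)$ is non-zero. By \eqref{eq_PD} there is a class $a'\in\Hbar^{n-p}(M,V^\ast)$ whose pairing with $a$ is $\mu$. Let $W$ be the Hilbert tensor product of $V$ and $V^\ast$. A non-zero invariant vector of $W$ would be an equivariant compact operator $S\neq 0$ on $V$, and an eigenspace of $S^\ast S$ would be a non-zero finite-dimensional subrepresentation. So neither $W$ nor $W^\ast$ has invariant vectors, and \eqref{eq_PD} gives $\Hbar^n(M,W)=0$.

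Let $\omega$ and $\omega'$ be the balanced representatives of $f^\ast a$ and $f^\ast a'$. The $W$-valued form $\omega\wedge\omega'$ is balanced, and its reduced class is the pullback of $a\cup a'\in\Hbar^n(M,W)=0$. By the uniqueness in Theorem \ref{thm_Hodge} (i) this form is zero. Its values lie in the algebraic tensor product $V\otimes V^\ast\subseteq W$, so we may contract them. The contracted form is therefore zero as well. But it represents $f^\ast\mu\neq0$, a contradiction.

For (iii), suppose that $a\in\Hbar^p\big(M,V(\chi)\big)$ is non-zero, and choose $a'\in\Hbar^{n-p}\big(M,V^\ast(-\chi)\big)$ whose pairing with $a$ is $\mu$. Let $\alpha$ be the balanced representative of $f^\ast\chi$. By Theorem \ref{thm_Hodge} (ii) the classes $f^\ast a$ and $f^\ast a'$ are represented by forms $e^h\omega$ and $e^{-h}\omega'$, where $\omega$ and $\omega'$ are balanced and
\begin{equation*}
\alpha\wedge\omega=\alpha\wedge\omega'=0 \ .
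\end{equation*}
The contraction of $\omega\wedge\omega'$ is balanced and represents $f^\ast\mu$, so it is equal to $\Omega$. Since $\chi\neq0$, the injectivity in (i) shows that $\alpha_\sigma\neq0$. Hence $\omega_\sigma$ and $\omega'_\sigma$ are both divisible by $\alpha_\sigma$, and their product vanishes. This contradicts $\Omega_\sigma\neq0$.
\end{proof}

\subsection{Fundamental groups}

Write $\pi=\pi_1(M)$. The strong Novikov conjecture asserts that the assembly map $K_\ast(B\pi)\rightarrow K_\ast(C^\ast_r\pi)$ is rationally injective. We use it only through the following consequence (see \cite[Proposition 19]{Lo} and \cite[Chapter 12]{Lu}). If $M$ is aspherical and $\pi$ satisfies the conjecture, then for some $p$ zero lies in the spectrum of the Laplacian on $L^2$-forms of degree $p$ on the universal cover. Equivalently, for some $p$ zero lies in the spectrum of the combinatorial Laplacian on $C^p(M,\ell^2\pi)$.

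\begin{proof}[Proof of Theorem \ref{thm_obstructions} (iv)]
Choose cochains of norm one in $C^p(M,\ell^2\pi)$ whose Laplacians tend to zero. They define a non-zero harmonic cochain with values in a Hilbert space ultrapower $V$ of $\ell^2\pi$. Thus $\Hbar^p(M,V)\neq0$. By part (ii), $V$ has a non-zero finite-dimensional subrepresentation $W$.

Like $V$, the representation $W$ is weakly contained in $\ell^2\pi$. The trivial representation occurs in $W\otimes W^\ast$, so it is weakly contained in $\ell^2\pi\otimes W^\ast$. The latter is a multiple of the regular representation. Hence $\pi$ is amenable by Hulanicki's criterion.
\end{proof}

The next lemma does not require $M$ to be aspherical.

\begin{lemma}\label{lemma_polycyclic}
If $\pi$ is virtually polycyclic, then it is virtually abelian.
\end{lemma}

\begin{proof}
By Theorem \ref{thm_obstructions} (i) all finite coverings of $M$ have $b_1\leq n$. We may therefore assume that $b_1(M)$ does not grow in finite coverings. Passing to a further covering, we may assume by Malcev's theorem that $\pi$ is polycyclic and that $N=[\pi,\pi]$ is nilpotent. It suffices to show that $N$ is finite, because a finitely generated group with finite commutator subgroup is virtually abelian.

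Suppose that $N$ is infinite. Then $N^{ab}$ is a finitely generated abelian group of positive rank, on which $A=\pi/N$ acts. So there is a character $\lambda\colon A\rightarrow\C^\ast$ with $H^1(N,\C_\lambda)^A\neq0$. Its values are algebraic integers, and its Galois conjugates have the same property. By Kronecker's theorem we can choose $\lambda$ to be either non-unitary or of finite order. Consider the exact sequence
\begin{equation*}
0\rightarrow H^1(A,\C_\lambda)\rightarrow H^1(\pi,\C_\lambda)\rightarrow H^1(N,\C_\lambda)^A\rightarrow H^2(A,\C_\lambda)\rightarrow H^2(\pi,\C_\lambda) \ .
\end{equation*}

If $\lambda\neq1$, then $H^\ast(A,\C_\lambda)=0$, and hence $H^1(M,\C_\lambda)=H^1(\pi,\C_\lambda)\neq0$. For non-unitary $\lambda$ this contradicts Theorem \ref{thm_obstructions} (iii). For $\lambda$ of finite order it shows that $b_1$ grows in the covering defined by $\ker\lambda$, which we have excluded.

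If $\lambda=1$, then the first map is an isomorphism, so the last map is not injective. Since $H^2(A,\C)=\bigwedge^2H^1(M,\C)$, the cup product $\bigwedge^2H^1(M,\C)\rightarrow H^2(M,\C)$ has a non-zero kernel. This is impossible in a subalgebra of an exterior algebra, so it contradicts Theorem \ref{thm_obstructions} (i).
\end{proof}

\section{Skeletons and tori}

We now prove Theorems \ref{thm_tori} and \ref{thm_main} and their corollaries. The following lemma turns the restriction of forms to one simplex into a map from a torus. We give $\bigwedge^\ast\Q^n$ the zero differential.

\begin{lemma}\label{lemma_lifting}
Let $Y$ be a simply connected CW-complex of finite type with Sullivan minimal model $\calM$, and let $u\in H^n(Y,\Q)$. Suppose that some morphism of differential graded algebras $\calM\rightarrow\bigwedge^\ast\Q^n$ does not vanish on $u$. Then there is a continuous map $g\colon\TT^n\rightarrow Y$ with $g^\ast u\neq0$.
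\end{lemma}

\begin{proof}
Since $\bigwedge^\ast\Q^n$ is the minimal model of $\TT^n$, the given morphism is realized by a map $g_0\colon\TT^n\rightarrow Y_\Q$ to the rationalization of $Y$ (see \cite{BG}), and $g_0^\ast u\neq0$.

The homotopy groups $A_j$ of the homotopy fiber of $Y\rightarrow Y_\Q$ are torsion abelian groups. As $Y$ and $Y_\Q$ are simply connected, the Moore-Postnikov tower of this map consists of principal fibrations. The obstruction to lifting a map from $\TT^n$ through the $j$-th stage, where $j\geq1$, lies in the torsion group
\begin{equation*}
H^{j+1}(\TT^n,A_j)=\Hom\big(\textstyle\bigwedge^{j+1}\Z^n,A_j\big) \ .
\end{equation*}
Multiplication by $m$ on $\TT^n$ acts on this group as $m^{j+1}$. So each obstruction is killed by composing with a suitable multiplication map, and there are no obstructions for $j\geq n$. Thus for some $m\geq1$ the map $g_0\circ[m]$ lifts, up to homotopy, to a map $g\colon\TT^n\rightarrow Y$. We have $g^\ast u=m^ng_0^\ast u\neq0$.
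\end{proof}

\begin{proposition}\label{prop_tori}
Let $f\colon\Delta\rightarrow Y$ be a map from a semistable complex to a simply connected CW-complex of finite type, and let $u\in H^n(Y,\Q)$ with $f^\ast u\neq0$. Then there is a map $g\colon\TT^n\rightarrow Y$ with $g^\ast u\neq0$.
\end{proposition}

\begin{proof}
By \eqref{eq_algebra} the inclusion of $\calB^\ast$, with the zero differential, into the algebra of rational polynomial forms on $\Delta$ is a quasi-isomorphism. By the lifting property of the minimal model $\calM$ of $Y$, there is a morphism $\calM\rightarrow\calB^\ast$ that induces $f^\ast$ on cohomology. It takes $u$ to a non-zero constant $n$-form. Restrict to an $n$-simplex on which this form does not vanish, and apply Lemma \ref{lemma_lifting}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_tori}]
Suppose that $u\in H^n(Y,\Q)$ vanishes on all classes $g_\ast[\TT^n]$. By Propositions \ref{prop_tori} and \ref{prop_reduction} the pullback of $u$ to $X^{an}$ is zero. This is the dual form of the first assertion. For the second one take $Y$ to be a finite complex that is homotopy equivalent to $X^{an}$.
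\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The Berkovich space of the $n$-th power of a Tate curve is homotopy equivalent to $\TT^n$, which gives one implication. Conversely, let $M$ be dominated by $X^{an}$, so that Section \ref{section_topology} applies.

In case (a) the universal cover $\widetilde{M}$ is a finite covering, so it is dominated by a semistable complex. Proposition \ref{prop_tori} gives a map $\TT^n\rightarrow\widetilde{M}$ of non-zero degree.

Next note that an aspherical $n$-manifold with virtually abelian fundamental group has a finite covering that is homotopy equivalent to $\TT^n$. So in cases (b) and (c) it suffices to show that $\pi=\pi_1(M)$ is virtually abelian. The strong Novikov conjecture holds for $\pi$ by \cite{GHW} in case (b) and by \cite{Ka} in case (c). Hence $\pi$ is amenable by Theorem \ref{thm_obstructions} (iv).
\begin{itemize}
\item In case (b) the group $\pi$ is virtually solvable by the Tits alternative \cite{Ti}. Solvable Poincar\'e duality groups are polycyclic \cite{Bi}, so Lemma \ref{lemma_polycyclic} applies.
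\item In case (c) we use that an amenable group acting properly discontinuously and cocompactly by isometries on a Hadamard manifold is virtually abelian \cite{AB}.
\end{itemize}

In case (d) all finite coverings of $M$ have $b_1\leq n$. For $n\leq 2$ this leaves the circle, the sphere, and the torus. A $3$-manifold whose finite coverings have bounded first Betti number is finitely covered by $S^3$, by $S^1\times S^2$, or by a torus bundle over the circle. This is a consequence of geometrization and of the work of Agol and Wise, among others (see \cite{AFW}). The first two manifolds are dominated by $\TT^3$. A torus bundle is aspherical with polycyclic fundamental group, so Lemma \ref{lemma_polycyclic} applies once more.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_flat}]
If $M$ is homotopy equivalent to $X^{an}$, we have just seen that $\pi_1(M)$ is virtually $\Z^n$. It is also torsion-free, so it is the fundamental group of a flat manifold. Both manifolds are aspherical, so they are homotopy equivalent.

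Conversely, by Bieberbach's theorems a flat manifold can be written as $\R^n/\Gamma$, where $\Gamma$ is a subgroup of $\Z^n\rtimes\GL_n(\Z)$ whose translations form the finite index subgroup $m\Z^n$ for some $m\geq1$. Choose $q\in k$ with $0<\vert q\vert<1$ and let $(b,A)\in\Gamma$ act on $\G_m^n$ by $z\mapsto q^bz^A$. The tropicalization map $(\G_m^n)^{an}\rightarrow\R^n$, normalized so that $q$ has valuation one, is then equivariant. So $\Gamma$ acts freely and properly discontinuously on the contractible space $(\G_m^n)^{an}$.

The quotient by the translations is the $n$-th power of the Tate curve with parameter $q^m$. The remaining finite group acts freely on this abelian variety, and by GAGA the action is algebraic. The quotient is a smooth projective variety $X$, and $X^{an}$ is a $K(\Gamma,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_simplyconnected}]
If $M$ is dominated by $X^{an}$, then it is dominated by $\TT^n$. So its cohomology embeds into $\bigwedge^\ast\Q^n$. It is formal, because a manifold that is dominated by a formal space is formal \cite{MSZ}. Conversely, if $M$ is formal, an embedding of its cohomology yields a morphism from its minimal model to $\bigwedge^\ast\Q^n$ that does not vanish on the orientation class. By Lemma \ref{lemma_lifting} the manifold $M$ is dominated by $\TT^n$.

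Simply connected $4$-manifolds are formal. The wedge product on $\bigwedge^2\Q^4$ is a split form of signature $(3,3)$, so an embedding forces $b_2^\pm\leq3$. Conversely, a unimodular form with $b_2^\pm\leq3$ is diagonal or a sum of hyperbolic planes. Over $\Q$ it is therefore isomorphic to $b_2^+\langle1\rangle\oplus b_2^-\langle-1\rangle$, and this form embeds into $\bigwedge^2\Q^4$.
\end{proof}

\end{document}
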